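\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\XR}{{\cal X}}
\newcommand{\TR}{{\cal T}}
\newcommand{\NR}{{\cal N}}
\newcommand{\pl}{\partial}
\newcommand{\vr}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\medskip\noindent{\it Proof:\/} }{\qed}

\title{A short proof of the multi-time PDE\\ for the Pearcey
process\thanks{{\em Mathematics Subject Classification}: 60B20,
60G55, 37K10. {\em Key words and phrases}: Pearcey process,
non-intersecting Brownian motions, Fredholm determinants,
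symmetries of the heat equation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\vspace*{1cm}

When a large family of non-intersecting Brownian paths splits into
two groups, the region it fills in space-time has a cusp. The
{\em Pearcey process} describes the paths near that cusp. Adler and
van Moerbeke \cite{AvM} found that its joint gap probabilities, at
any number of times, obey a single non-linear PDE. This note derives
their PDE directly from the Pearcey kernel, by moving the gaps with
four symmetries of the heat equation.

Take $n=2/z^4$ non-intersecting Brownian paths, $n$ even, with
transition density $(\pi t)^{-1/2}e^{-(x-y)^2/t}$. All are at the
origin at time $0$; at time $1$, half are at $z^{-2}$ and half at
$-z^{-2}$. Fix times $s_1<\ldots<s_m$ and disjoint unions of compact
intervals $E_\ell$, and regard these data as one subset of the
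$(s,x)$-plane:
$$
E:=\bigcup_{\ell=1}^m\{s_\ell\}\times E_\ell,\qquad
E_\ell=\bigcup_{i=1}^{r_\ell}[x^{(\ell)}_{2i-1},x^{(\ell)}_{2i}].
$$
The probability that the Pearcey process avoids $E$ is defined as
\begin{equation}\label{def}
\BP(E):=\lim_{z\to0}{\rm Prob}\Bigl(\mbox{no path is in $zE_\ell$
at time $\frac{1+s_\ell z^2}{2}$, for $1\le\ell\le m$}\Bigr).
\end{equation}
It is positive (Lemma \ref{positive}), so we may set
$\BQ:=\log\BP(E)$. As in \cite{AvM}, let
$$
\XR_{-1}=\sum_{\ell,i}\frac{\pl}{\pl x^{(\ell)}_i},\qquad
\XR_{0}=\sum_{\ell,i}x^{(\ell)}_i\frac{\pl}{\pl x^{(\ell)}_i},\qquad
\tilde\XR_{-1}=\sum_{\ell,i}s_\ell\frac{\pl}{\pl x^{(\ell)}_i},
$$
$$
\TR_{-1}=\sum_\ell\frac{\pl}{\pl s_\ell},\qquad
\TR_{0}=\sum_\ell s_\ell\frac{\pl}{\pl s_\ell},
$$
and form the third-order expression\footnote{Wronskians are written
$\{f,g\}_X:=g\,Xf-f\,Xg$.}
\begin{equation}\label{N}
\begin{aligned}
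\NR(\BQ):={}&\frac18\bigl\{\XR_{-1}\TR_{-1}\BQ,\,
\XR_{-1}^2\BQ\bigr\}_{\XR_{-1}}
+(\XR_0+2\TR_0-2)\XR_{-1}^2\BQ\\
&-4(\tilde\XR_{-1}\XR_{-1}-\TR_{-1}^2)\TR_{-1}\BQ.
\end{aligned}
\end{equation}

\begin{theorem}\label{third}
For any number of times and intervals, $\NR(\BQ)=0$.
\end{theorem}

The main theorem of \cite{AvM} says that a Wronskian having
$\NR(\BQ)$ as one entry vanishes, so it follows at once.

\begin{theorem}[Adler--van Moerbeke]\label{main}
For any number of times and intervals,
\begin{equation}\label{wronskian}
\bigl\{\XR_{-1}^2\TR_{-1}\BQ,\ \NR(\BQ)\bigr\}_{\XR_{-1}}=0.
\end{equation}
For a single time $s$,
\begin{equation}\label{onetime}
\left\{\XR_{-1}^2\frac{\pl\BQ}{\pl s},\
\frac18\Bigl\{\XR_{-1}\frac{\pl\BQ}{\pl s},\XR_{-1}^2\BQ
\Bigr\}_{\XR_{-1}}\!\!+(\XR_0-2)\XR_{-1}^2\BQ
+4\frac{\pl^3\BQ}{\pl s^3}\right\}_{\XR_{-1}}\!\!=0.
\end{equation}
\end{theorem}

The {\bf earlier proofs} rely on the theory of integrable systems.
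In \cite{AvM} the paths are turned into a chain of random matrices
with an external source. The 3-component KP hierarchy and Virasoro
constraints give a PDE at finite $n$, and (\ref{wronskian}) is the
leading term of its expansion in $z$. For $m=1$, Adler, Orantin and
van Moerbeke \cite{AOvM} sharpened the result to $\NR(\BQ)=0$, using
a second Wronskian equation that comes from an asymmetric model.
This one-time equation was derived again from a Riemann--Hilbert
problem in \cite{BC1} and from Sato's Grassmannian in \cite{ACvM2};
the latter paper lists the extension of its method to several times
as an open problem. A multi-time Riemann--Hilbert problem is set up
in \cite{BC2}. The equation of Theorem \ref{third} is itself not
new: it is stated for several times in \cite{ACvM1}, in another
normalization, with a reference to \cite{AOvM}.

The {\bf present proof} has two steps. First, when $E$ is translated
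in space, translated in time, sheared or dilated, the Pearcey kernel
changes infinitesimally by an operator of rank at most $1$, $2$, $3$
or $4$, up to conjugation. This expresses four derivatives of $\BQ$
through scalar products $w_{ab}$ formed with the resolvent. Second,
the equation $\NR(\BQ)=0$ is the equality of the two mixed partials
of $w_{11}+\frac13w_{00}^3$. The argument needs no hierarchy,
auxiliary times, Riemann--Hilbert problem or asymptotic expansion,
and the number $m$ never enters the computation. The only fact
quoted about the process is Tracy and Widom's determinant formula
\cite{TW2}, which the proof in \cite{AvM} also uses. The finite-$n$
PDE of \cite{AvM} is neither used nor reproved.

Several ingredients are borrowed. Scalar products like $w_{ab}$ are
a standard tool of Tracy and Widom \cite{TW1}, and the cases $j=1,3$
of Lemma \ref{rank} amount to the two commutator identities from
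which they derive a different, coupled system of PDEs in
\cite{TW2}. The idea of passing from linear equations for a kernel
to KP-type equations for its Fredholm determinant appears in P\"oppe
and Sattinger \cite{PS}; Quastel and Remenik \cite{QR} applied it to
extended kernels, obtaining a matrix KP equation. Finally,
(\ref{riccati}) below has the form of the first two flows of Sato's
Riccati system \cite{FMP,Tak}. All the identities we need are proved
here.

\section{The extended Pearcey kernel}

Set
$$
\theta(v;s,x):=\frac{v^4}{512}-\frac{sv^2}{8}+xv,\qquad
F:=\frac{e^{\theta(v;s,x)-\theta(u;t,y)}}{u-v},
$$
and, for a polynomial $f(u,v)$,
$$
\la f\ra:=\frac1{(2\pi i)^2}\int_C dv\int_{-i\infty}^{i\infty}
du\ f(u,v)\,F .
$$
The contour $C$ consists of the wedge going from
$1+\infty e^{i\pi/4}$ through $1$ to $1+\infty e^{-i\pi/4}$, and of
its image under $v\mapsto-v$. On these contours $|u-v|\ge1$, and
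$F=O(e^{-\delta(|u|^4+|v|^4)})$ for some $\delta>0$, locally
uniformly in complex $s,x,t,y$. So $\la f\ra$ is entire in these
four variables, and we may differentiate under the integral and
integrate by parts freely. The {\em extended Pearcey kernel} is the
following function of two points of the plane:
$$
K(s,x;t,y):=\la1\ra-p,\qquad
p:=\begin{cases}
\sqrt{\dfrac{2}{\pi(t-s)}}\ e^{-2(x-y)^2/(t-s)}&\mbox{if }s<t,\\[1ex]
0&\mbox{if }s\ge t.
\end{cases}
$$
We also write $K$ for the operator with this kernel on
$L^2(E)=\bigoplus_\ell L^2(E_\ell)$.

\begin{proposition}[Tracy--Widom]\label{fredholm}
The limit (\ref{def}) exists, and $\BP(E)=\det(I-K)$.
\end{proposition}

More precisely, Section II of \cite{TW2} writes the finite-$n$
probability as a Fredholm determinant. Section III shows that, under
the scaling (\ref{def}), its kernel tends to $K$ uniformly on bounded
sets; the Fredholm series then converge by Hadamard's inequality. In
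that section the parameter $n$ is our $z^{-4}$, the times are
$s_\ell/2$, and the integration variables are $u/4$ and $v/4$. We
have moved the corners of $C$ from $0$ to $\pm1$ by Cauchy's theorem.

We shall also use the functions
$$
\vp_b(s,x):=\frac1{2\pi i}\int_C v^be^{\theta(v;s,x)}dv,\qquad
\psi_a(t,y):=\frac1{2\pi i}\int_{-i\infty}^{i\infty}
u^ae^{-\theta(u;t,y)}du,
$$
for integers $a,b\ge0$. Dividing $v^j-u^j$ by $u-v$ gives
\begin{equation}\label{split}
\la v^j-u^j\ra=-\sum_{a+b=j-1}\vp_b(s,x)\,\psi_a(t,y).
\end{equation}

\section{Four symmetries and finite-rank variations}

Consider the four one-parameter groups $g_\vr$ listed below. Given a
function of a point, of two points, or of the set $E$, move its
arguments by the $j$-th group, and let $D_j$ denote the derivative at
$\vr=0$. The last column shows how $D_j$ acts on functions of $E$.
\begin{equation}\label{table}
\begin{array}{c|l|l}
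j&g_\vr(s,x)&D_j\\ \hline
1&(s,\ x+\vr)&\XR_{-1}\\
2&(s-8\vr,\ x)&-8\,\TR_{-1}\\
3&(s,\ x+32\vr s)&32\,\tilde\XR_{-1}\\
4&(e^{-256\vr}s,\ e^{-128\vr}x)&-128\,(\XR_0+2\TR_0)
\end{array}
\end{equation}
Each group preserves the order of the times, and hence the two cases
in the definition of $p$. Note that $D_1$ and $D_2$ commute, and that
\begin{equation}\label{shift}
D_j\vp_b=\vp_{b+j},\qquad D_j\psi_a=-\psi_{a+j}\qquad(j=1,2).
\end{equation}

\begin{lemma}\label{rank}
Put $\kappa_1=\kappa_2=0$, $\kappa_3=128(x-y)$ and $\kappa_4=128$.
Then
$$
D_jK=\kappa_jK+\la v^j-u^j\ra\qquad(1\le j\le4).
$$
\end{lemma}

\begin{proof}
The Gaussian term satisfies $D_jp=\kappa_jp$. Indeed, it is
invariant under translations, the fourth group multiplies it by
$e^{128\vr}$, and
$$
D_3p=32(s-t)\pl_xp=128(x-y)p.
$$
For the integral term, differentiating the exponent gives
\begin{align*}
D_1\la1\ra&=\la v-u\ra,&
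D_3\la1\ra&=32\la sv-tu\ra,\\
D_2\la1\ra&=\la v^2-u^2\ra,&
D_4\la1\ra&=32\la sv^2-tu^2\ra-128\la xv-yu\ra.
\end{align*}
This settles $j=1,2$. For $j=3,4$, use that $\pl_uF+\pl_vF$ and
$\pl_u(uF)+\pl_v(vF)$ have integral zero. The factor $(u-v)^{-1}$ is
killed by $\pl_u+\pl_v$ and is homogeneous of degree $-1$, while
$128\,\pl_v\theta=v^3-32sv+128x$. After multiplication by $128$, the
two relations therefore read
\begin{align*}
0&=\la v^3-u^3\ra-32\la sv-tu\ra+128(x-y)\la1\ra,\\
0&=\la v^4-u^4\ra-32\la sv^2-tu^2\ra+128\la xv-yu\ra+128\la1\ra.
\end{align*}
These say that $D_j\la1\ra=\kappa_j\la1\ra+\la v^j-u^j\ra$ for
$j=3,4$.
\end{proof}

\section{The resolvent and a Riccati system}

The kernel $K$ is smooth on $E\times E$. Once each interval is mapped
affinely onto $[0,1]$, the operator $K$ depends smoothly, in trace
norm, on the times and endpoints.\footnote{On $[0,1]$, the formula
$k(x,y)=k(0,y)+\int_0^x\pl_\xi k(\xi,y)\,d\xi$ writes an integral
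operator as a rank-one operator plus a product of two
Hilbert--Schmidt operators. So the $C^1$ norm of a kernel controls
the trace norm. For the basic properties of traces and determinants,
see \cite{Simon}.} By Lemma \ref{positive}, $\det(I-K)>0$. Thus
$R:=(I-K)^{-1}$ exists, and $\BQ$ and the numbers
$$
w_{ab}:=\int_E\psi_a\,R\vp_b\qquad(a,b\ge0)
$$
are smooth functions of the times and endpoints.

\begin{proposition}\label{system}
One has
\begin{align}
D_j\BQ&=\sum_{a+b=j-1}w_{ab}&&(1\le j\le4),\label{trace}\\
D_jw_{ab}&=w_{a,b+j}-w_{a+j,b}-\sum_{c+d=j-1}w_{ac}\,w_{db}
&&(j=1,2).\label{riccati}
\end{align}
\end{proposition}

\begin{proof}
The $j$-th group multiplies lengths in the $x$-direction by a
constant $\lambda_\vr$, equal to $1$ for $j\le3$ and to
$e^{-128\vr}$ for $j=4$. Let $K_\vr$ be the operator with kernel
$\lambda_\vr K(g_\vr\xi;g_\vr\eta)$ on the fixed space $L^2(E)$.
Changing variables from $g_\vr E$ to $E$ gives
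$$
\BP(g_\vr E)=\det(I-K_\vr),\qquad
w_{ab}(g_\vr E)=\lambda_\vr\int_E(\psi_a\circ g_\vr)\,
(I-K_\vr)^{-1}(\vp_b\circ g_\vr).
$$
Let $V_j$ be the derivative of $K_\vr$ at $\vr=0$. For $j=4$, the
derivative of $\lambda_\vr$ cancels the term $\kappa_4K$ of Lemma
\ref{rank}. Hence, by (\ref{split}),
$$
V_j=-\sum_{a+b=j-1}\vp_b\otimes\psi_a+128\,\delta_{j3}\,[x,K],
$$
where $\vp\otimes\psi$ has kernel $\vp(\xi)\psi(\eta)$, and $x$ is
multiplication by the space coordinate, a bounded operator on
$L^2(E)$.

Now $D_j\BQ=-\Tr(RV_j)$. Since $R$ commutes with $K$, we have
$\Tr(R[x,K])=0$, and (\ref{trace}) follows. The derivative of
$(I-K_\vr)^{-1}$ at $\vr=0$ is $RV_jR$; together with (\ref{shift}),
this gives (\ref{riccati}).
\end{proof}

\section{The PDE for the joint probabilities}

\noindent{\it Proof of Theorem \ref{third}:\/}
Write a prime for $D_1$ and a dot for $D_2$, and set
$\{f,g\}:=f'g-fg'$, $q_j:=D_j\BQ$ and $w:=w_{00}$. Proposition
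\ref{system} reads
\begin{gather*}
q_1=w,\qquad q_2=w_{01}+w_{10},\qquad q_3=w_{02}+w_{11}+w_{20},\\
q_4=w_{03}+w_{12}+w_{21}+w_{30},
\end{gather*}
and
\begin{align}
w_{ab}'&=w_{a,b+1}-w_{a+1,b}-w_{a0}w_{0b},\label{r1}\\
\dot w_{ab}&=w_{a,b+2}-w_{a+2,b}-w_{a0}w_{1b}-w_{a1}w_{0b}.
\label{r2}
\end{align}
In particular, $a=b=0$ gives
\begin{equation}\label{r0}
w_{01}-w_{10}=w'+w^2,\qquad w_{02}-w_{20}=\dot w+wq_2 .
\end{equation}
The linear terms of (\ref{r1}) and (\ref{r2}) cancel in the
combination
\begin{equation}\label{key}
\begin{aligned}
\dot w_{ab}-(w_{a+1,b}+w_{a,b+1})'
&=w_{a0}(w_{0,b+1}-w_{1b})-(w_{a1}-w_{a+1,0})w_{0b}\\
&=\{w_{0b},w_{a0}\},
\end{aligned}
\end{equation}
where the last step uses (\ref{r1}) again. Add the cases
$(a,b)=(0,1),(1,0)$ of (\ref{key}), and separately the cases
$(0,2),(2,0)$. By (\ref{r0}), the results are
\begin{align*}
\dot q_2-q_3'-w_{11}'&=\{w_{01}-w_{10},w\}=\{w',w\}+w^2w',\\
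\dot q_3-\dot w_{11}-q_4'&=\{w_{02}-w_{20},w\}=\{\dot w,w\}+w^2q_2'.
\end{align*}
Since $q_2'=D_1D_2\BQ=\dot w$, the function
$\Phi:=w_{11}+\frac13w^3$ satisfies
$$
\Phi'=\dot q_2-q_3'-\{w',w\},\qquad
\dot\Phi=\dot q_3-q_4'-\{\dot w,w\}.
$$
Apply $D_2$ to the first equation and $D_1$ to the second, and
subtract. Both $\Phi$ and $\{\dot w',w\}$ drop out, leaving
$\ddot q_2-2\dot q_3'+q_4''+2\{\dot w,w'\}=0$, that is,
\begin{equation}\label{universal}
D_2^3\BQ-2D_1D_2D_3\BQ+D_1^2D_4\BQ+2\{D_1D_2\BQ,\,D_1^2\BQ\}=0.
\end{equation}
Insert the last column of (\ref{table}) and divide by $-128$:
$$
4\TR_{-1}^3\BQ-4\XR_{-1}\TR_{-1}\tilde\XR_{-1}\BQ
+\XR_{-1}^2(\XR_0+2\TR_0)\BQ
+\tfrac18\{\XR_{-1}\TR_{-1}\BQ,\,\XR_{-1}^2\BQ\}=0.
$$
It remains to reorder the operators. We have
$[\TR_{-1},\tilde\XR_{-1}]=[\XR_{-1},\XR_0]=\XR_{-1}$, and
$\XR_{-1}$ commutes with $\tilde\XR_{-1}$ and $\TR_0$. Therefore
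\begin{align*}
\XR_{-1}\TR_{-1}\tilde\XR_{-1}
&=\tilde\XR_{-1}\XR_{-1}\TR_{-1}+\XR_{-1}^2,\\
\XR_{-1}^2(\XR_0+2\TR_0)&=(\XR_0+2\TR_0+2)\XR_{-1}^2,
\end{align*}
and the equation becomes $\NR(\BQ)=0$.\qed

\medskip\noindent{\it Proof of Theorem \ref{main}:\/}
The second entry of the Wronskian (\ref{wronskian}) is zero by
Theorem \ref{third}. For $m=1$ we have $\TR_0=s\,\pl_s$ and
$\tilde\XR_{-1}=s\XR_{-1}$, so the second entry of (\ref{onetime})
equals $\NR(\BQ)+2s\XR_{-1}^2\pl_s\BQ$. This is $2s$ times the first
entry. Since $\XR_{-1}s=0$, that Wronskian vanishes too.\qed

\medskip\noindent\underline{\it Remark:\/}
Equation (\ref{universal}) has the same form as the combination of
two KP equations used in \cite{ACvM2} for a single time. Here $D_3$
and $D_4$ are applied only once, directly to $\BQ$. So they need not
commute with $D_1$ and $D_2$, and motions of $E$ can take the place
of the third and fourth KP flows.

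\section{Appendix: positivity of the gap probability}

\begin{lemma}\label{positive}
$\BP(E)>0$ for every $E$.
\end{lemma}

\begin{proof}
Keep the times fixed, and let $f(L)$ be the probability (\ref{def})
with every $E_\ell$ replaced by $[-L,L]$. By Proposition
\ref{fredholm}, $f(L)$ is the Fredholm determinant of the kernel
$L\,K(s_k,Lx;s_\ell,Ly)$ on $m$ copies of $[-1,1]$. This kernel is
entire in $L$, so by Hadamard's inequality $f$ extends to an entire
function, with $f(0)=1$. On the other hand, (\ref{def}) shows that
$0\le f(L)\le\BP(E)$ as soon as $[-L,L]$ contains all the $E_\ell$.
If $\BP(E)$ were zero, $f$ would vanish on a half-line and hence
identically, a contradiction.
\end{proof}

\end{document}
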